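\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Lem}[Th]{Lemma}
\newtheorem{Prop}[Th]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}{Definition}[section]
\numberwithin{equation}{section}
\newcommand{\NN}{{\mathbb N}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\ZZ}{{\mathbb Z}}
\newcommand{\KK}{{\mathbb K}}
\newcommand{\LL}{{\mathbb L}}
\newcommand{\FF}{{\mathbb F}}
\newcommand{\cA}{{\cal A}}

\begin{document}

\title{Regular Laplace sequences and the Hirota equation over an arbitrary field}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The $\tau$-functions of a Laplace sequence of quadrilateral lattices
solve the Hirota equation, provided no lattice of the sequence
degenerates. We study when this proviso is compatible with a free
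function of two variables. (i)~We find a family of solutions, containing
such a function, on which the Hirota equation becomes linear. (ii)~From
it we obtain never degenerating Laplace sequences with finitely many
values of the projective invariants and with positive entropy, over every
non-prime field of positive characteristic except $\FF_4$ and possibly
four others. (iii)~Over fields of characteristic zero, prime fields and
$\FF_4$ the entropy is zero: a cube of side $N$ carries at most
$\exp(CN^{2-\delta})$ patterns.
\end{abstract}

\section{Introduction}

Many integrable difference equations express incidence properties of
lattices in projective space. A basic example is the Hirota
equation~\cite{Hirota}
\begin{equation} \label{eq:H}
\tau^{(l)}\,T_1T_2\tau^{(l)}=(T_1\tau^{(l)})(T_2\tau^{(l)})
-(T_1\tau^{(l-1)})(T_2\tau^{(l+1)}),
\end{equation}
where $T_1,T_2$ shift the variables $(m_1,m_2)\in\ZZ^2$. Doliwa related it
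to Laplace transformations of lattices of planar quadrilaterals~\cite{DCN},
and showed in~\cite{Dol} that it is satisfied by the $\tau$-functions of
the Laplace sequence. The theory was later extended to Desargues maps over
division rings~\cite{Des}.

This correspondence is conditional. Each transformation divides by
quantities produced at the previous step, so one has to assume that none
of infinitely many lattices degenerates. In algebraic terms, $\tau$ must
have no zeros. Real or complex generic data have this property. Genericity
is not available over a finite field, where \eqref{eq:H} is meant to define
a cellular automaton. The solutions constructed there in~\cite{DBK,BD} come
from algebraic curves and depend on finitely many parameters; for related
equations, division by zero has been treated by enlarging the set of
values~\cite{KMT}. The general solution is a sum over perfect
matchings~\cite{Speyer} (see~\cite{ATM} for the Schwarzian form), but such
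formulas do not say whether it vanishes. The more explicit families known
to us, such as solitons, finite-gap solutions and the periodic data
of~\cite{DFS}, depend on constants or on functions of one variable. A
quadrilateral lattice, however, depends on functions of two variables.

Our aim is to decide when the hypothesis of~\cite{Dol} can be met with
finitely many values of the invariants while a function of two variables
stays free. The answer, Theorem~\ref{th:main}, depends on the arithmetic of
the field and covers all fields but four. In the positive cases the whole
Laplace sequence is given by a linear recurrence, and no genericity
assumption is needed.

Section~\ref{sec:L} recalls the correspondence of~\cite{DCN,Dol} in a form
valid over any field, and states the classification. In
Section~\ref{sec:lin} we construct the linear family of $\tau$-functions,
and in Section~\ref{sec:two} we adapt it to characteristic two.
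Sections~\ref{sec:tri} and~\ref{sec:rig} contain the upper bound. The idea
behind it, that positive entropy forces additive structure, comes from the
rigidity theory of commuting automorphisms~\cite{Rudolph,Eins}. Our argument
is combinatorial and uses the tensorization of additive energy
from~\cite{KT,DGIM}.

\section{Regular Laplace sequences}
\label{sec:L}

Let $V$ be a vector space, possibly of infinite dimension, over a field
$\KK$. We put $Df=f\,T_1T_2f/(T_1f\,T_2f)$ and
$\mathrm{cr}(a,b;c,d)=\frac{(c-a)(d-b)}{(c-b)(d-a)}$.

\begin{Def}
Maps $x^{(l)}:\ZZ^2\to\PP(V)$, $l\in\ZZ$, form a \emph{regular Laplace
sequence} if, everywhere, the points $x^{(l)}$, $T_1x^{(l)}$, $x^{(l+1)}$,
$T_2x^{(l+1)}$ are collinear and distinct, while $x^{(l)}$, $T_1x^{(l)}$,
$T_2x^{(l)}$ are not collinear. The \emph{invariants} of the sequence are
\[
\kappa^{(l)}=\mathrm{cr}(x^{(l)},x^{(l+1)};T_1x^{(l)},T_2x^{(l+1)})
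\in\KK\setminus\{0,1\}.
\]
\end{Def}

Two opposite sides of an elementary quadrilateral of $x^{(l)}$ then meet in
$T_2x^{(l+1)}$. So $x^{(l)}$ is a quadrilateral lattice and $x^{(l+1)}$ is
its Laplace transform.

The next statement is essentially that of~\cite{DCN,Dol,Des}; the gauge
invariant equation of~\cite{Dol} is \eqref{eq:Y} written for $-\kappa$. We
give a proof because we need both directions without genericity.

\begin{Prop} \label{prop:corr}
For $\kappa:\ZZ^3\to\KK\setminus\{0,1\}$ the following are equivalent.

(a) $\kappa$ is the array of invariants of a regular Laplace sequence.

(b) $\kappa$ satisfies
\begin{equation} \label{eq:Y}
T_1\Big(\frac{1-\kappa^{(l-1)}}{1-\kappa^{(l)}}\Big)\,
T_2\Big(\frac{1-\kappa^{(l+1)}}{1-\kappa^{(l)}}\Big)=D\kappa^{(l)}.
\end{equation}

(c) There is a nowhere vanishing solution of \eqref{eq:H} with
\begin{equation} \label{eq:ktau}
\kappa^{(l)}=\frac{(T_1\tau^{(l-1)})(T_2\tau^{(l+1)})}
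{(T_1\tau^{(l)})(T_2\tau^{(l)})}.
\end{equation}
\end{Prop}

\begin{proof}
Given \eqref{eq:ktau}, equation \eqref{eq:H} says that
$D\tau^{(l)}=1-\kappa^{(l)}$. Applying $D$ to \eqref{eq:ktau} shows that
(c) implies (b). Conversely, solve $D\tau^{(l)}=1-\kappa^{(l)}$ for $l=0,1$
and define the other layers by \eqref{eq:ktau}. Then \eqref{eq:Y} gives
$D\tau^{(l)}=1-\kappa^{(l)}$ for all $l$ by induction.

Assume (a). Homogeneous coordinates $\phi$ of $x^{(l)}$ and $\chi$ of
$x^{(l+1)}$ can be scaled, along rows and columns respectively, so that
\begin{equation} \label{eq:lin}
T_1\phi=\phi+b\chi,\qquad T_2\chi=\chi+c\phi .
\end{equation}
Then $\kappa^{(l)}=bc$. With $\theta=T_1c/c$, the vector
$\chi^+=T_1\chi-(T_2^{-1}\theta)\chi$ satisfies
\begin{equation} \label{eq:next}
T_2\chi^+=T_1\chi-(1-\kappa^{(l)})\theta\chi .
\end{equation}
Hence $\chi^+$ represents $x^{(l+2)}$, and
$1-\kappa^{(l+1)}=(1-\kappa^{(l)})\theta/T_2^{-1}\theta$. This is the first
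of the relations
\begin{equation} \label{eq:Dbc}
T_2\Big(\frac{1-\kappa^{(l+1)}}{1-\kappa^{(l)}}\Big)=Dc,\qquad
T_1\Big(\frac{1-\kappa^{(l-1)}}{1-\kappa^{(l)}}\Big)=Db .
\end{equation}
The second follows by exchanging the two directions. Their product is
\eqref{eq:Y}.

Assume (c). Put $b=T_1(\tau^{(-1)}/\tau^{(0)})$ and
$c=T_2(\tau^{(1)}/\tau^{(0)})$, so that $bc=\kappa^{(0)}$ and
\eqref{eq:Dbc} holds for $l=0$. Since $bc\ne1$, system \eqref{eq:lin} has a
solution on $\ZZ^2$ for which the vectors $\phi(0,m_2)$, $\chi(m_1,0)$ form
a basis of $V$. Moving the column or the row by one step changes this basis
triangularly. So any column of $\phi$ together with any row of $\chi$ is
independent. Put $x^{(0)}=[\phi]$ and $x^{(1)}=[\chi]$.

Suppose that $x^{(0)},\dots,x^{(l+1)}$ have been constructed and that the
rows of $x^{(l+1)}$ are independent. The first relation \eqref{eq:Dbc}
holds at step $l$: for $l\ge1$ it follows from \eqref{eq:Y} and the second
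relation, which involves only known lattices. Put $x^{(l+2)}=[\chi^+]$. By
\eqref{eq:next}, the four new collinear points are distinct and have
cross-ratio $\kappa^{(l+1)}$. The rows of $\chi^+$ are independent, and
$T_1\chi^+$ is not in
$\langle\chi,T_1\chi\rangle=\langle\chi^+,T_2\chi^+\rangle$. This completes
the induction. Negative $l$ are treated symmetrically.
\end{proof}

For a finite set $S\subset\KK\setminus\{0,1\}$, consider all regular Laplace
sequences whose invariants lie in $S$. Let $Z_N(S)$ be the number of
different restrictions of their arrays $\kappa$ to the cube
$0\le l,m_1,m_2<N$. By \eqref{eq:Y} two layers determine the others, so
$Z_N(S)\le e^{O(N^2)}$. Any function of $m_1$ alone solves \eqref{eq:Y}, so
$Z_N(S)\ge|S|^N$.

\begin{Def}
The field $\KK$ is \emph{flexible} if the entropy
$\limsup N^{-2}\log Z_N(S)$ is positive for some finite $S$. Otherwise it
is \emph{rigid}.
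\end{Def}

\begin{Th} \label{th:main}
(i) Suppose that $\operatorname{char}\KK=0$, or
$\operatorname{char}\KK>|S|$, or $\KK=\FF_4$. Then
$Z_N(S)\le\exp(CN^{2-\delta})$, where $C,\delta>0$ depend only on $|S|$. In
particular, fields of characteristic zero, prime fields and $\FF_4$ are
rigid.

(ii) Every other field, with the possible exception of $\FF_8$, $\FF_9$,
$\FF_{32}$ and $\FF_{128}$, is flexible.
\end{Th}

Flexibility can be read off from the $\tau$-function.

\begin{Lem} \label{lem:flex}
Let a family of solutions of \eqref{eq:H} take values in a fixed finite
subset of $\KK^*$. If, for some $\alpha>0$ and all large $N$, it has at
least $e^{\alpha N^2}$ restrictions to the square $l=0$,
$0\le m_1,m_2\le N$, then $\KK$ is flexible.
\end{Lem}

\begin{proof}
The invariants \eqref{eq:ktau} take finitely many values. Since
$D\tau^{(0)}=1-\kappa^{(0)}$, they determine $\tau^{(0)}$ on the square from
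its $2N+1$ values on two sides.
\end{proof}

We shall use the standard symmetric coordinates. Write $|n|$ for the sum of
the coordinates of $n$, fix $d\in\ZZ$, and identify $(l,m_1,m_2)$ with
\[
n=(m_1,\;m_2,\;l-m_2,\;d-m_1-l)\in\Lambda_d=\{n\in\ZZ^4:|n|=d\}.
\]
Thus $l=n_2+n_3$. For $\mu\in\Lambda_{d-2}$ put
$\tau_{ij}=\tau(\mu+e_i+e_j)$. These six sites form an \emph{octahedron},
and \eqref{eq:H}, \eqref{eq:ktau} become
\begin{equation} \label{eq:P}
\tau_{12}\tau_{34}-\tau_{13}\tau_{24}+\tau_{14}\tau_{23}=0,\qquad
\kappa=\frac{\tau_{14}\tau_{23}}{\tau_{13}\tau_{24}} .
\end{equation}
Both are preserved by the \emph{gauge transformations}
$\tau\mapsto\tau\prod_if_i(n_i)$, where $f_i:\ZZ\to\KK^*$.

\section{A linear family of $\tau$-functions}
\label{sec:lin}

A site of $\Lambda_1$ has either one or three odd coordinates. We call it
\emph{frozen} in the first case. In the second case we call it
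\emph{active of type} $i$, where $n_i$ is its even coordinate.

Let $\sigma\in\ZZ^4$ have only odd coordinates. A \emph{cell} is a set
$\{\sigma+e_i\}_{i=1}^4$ with $|\sigma|=0$, or a set
$\{\sigma-e_i\}_{i=1}^4$ with $|\sigma|=2$. Each cell contains one active
site of each type.

Choose pairwise independent vectors $a_1,\dots,a_4\in\KK^2$, which is
possible if $|\KK|\ge3$. Put $[ij]=\det(a_i,a_j)$ and
\begin{equation} \label{eq:g}
g(n)=\prod_{i<j}(-1)^{\lceil n_i/2\rceil\lfloor n_j/2\rfloor}\,
[ij]^{\lceil n_in_j/2\rceil}.
\end{equation}

\begin{Th} \label{th:lin}
Let $v:\Lambda_1\to\KK$ be equal to $1$ at the frozen sites. Then
$\tau=gv$ solves the Hirota equation if and only if the following linear
condition holds.

$(*)$ For every cell there is a linear form $\lambda$ on $\KK^2$ such that
$v=\lambda(a_i)$ at the site of type $i$, for $i=1,\dots,4$.

The values $v^{(0)}(m_1,m_2)$ with $m_2$ odd can be prescribed arbitrarily,
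and they determine such a function $v$ uniquely.
\end{Th}

\begin{proof}
Fix $\mu\in\Lambda_{-1}$. The mixed second difference of
$\lceil xy/2\rceil$ is $1$ if $x\equiv y\pmod2$, and $0$ otherwise. That of
$\lceil x/2\rceil\lfloor y/2\rfloor$ is $1$ if $x$ is even and $y$ is odd,
and $0$ otherwise. Hence, for $\{h,i,j,k\}=\{1,2,3,4\}$,
\[
g(\mu+e_h+e_i)\,g(\mu+e_j+e_k)=G(\mu)\,\gamma_{hi}\gamma_{jk}.
\]
Here $G(\mu)\ne0$ does not depend on the pairing, and for $i<j$
\[
\gamma_{ij}=\gamma_{ji}=
\begin{cases}
[ij] & \text{if } \mu_i\equiv\mu_j \pmod 2,\\
-1 & \text{if $\mu_i$ is even and $\mu_j$ is odd},\\
1 & \text{if $\mu_i$ is odd and $\mu_j$ is even}.
\end{cases}
\]

Since $|\mu|$ is odd, one coordinate $\mu_h$ differs in parity from the
other three. Of the two opposite sites $\mu+e_h+e_i$ and $\mu+e_j+e_k$, one
is frozen and the other is active of type $i$. Denote the value of $v$ at
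the active one by $v_i$. If $\mu_h$ is even, the three active sites belong
to the cell with $\sigma=\mu+e_h$. If $\mu_h$ is odd, they belong to the
cell with $\sigma=\mu+\sum_{i\ne h}e_i$. Every triple of sites of a cell
arises in this way.

For $j<k$, the sign of the term $\tau_{hi}\tau_{jk}$ in \eqref{eq:P} is the
sign of the permutation $(\min(h,i),\max(h,i),j,k)$. Multiplied by
$\gamma_{hi}$, it becomes $\mathrm{sgn}(h,i,j,k)$ if $\mu_h$ is odd, and
$-\mathrm{sgn}(h,i,j,k)$ if $\mu_h$ is even. So, if $i<j<k$ now denote the
indices other than $h$, equation \eqref{eq:P} reduces to
\[
[jk]\,v_i-[ik]\,v_j+[ij]\,v_k=0 .
\]
The only linear relation among $a_i,a_j,a_k$ is
$[jk]a_i-[ik]a_j+[ij]a_k=0$. Thus the four equations attached to a cell are
equivalent to $(*)$.

Each cell has its sites of types $1,4$ in one layer and its sites of types
$2,3$ in an adjacent layer. An active site $n$ of type $i$ lies in exactly
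two cells, with $\sigma=n\pm e_i$. One of them reaches the layer above and
the other the layer below. Condition $(*)$ is an invertible linear map
between the two pairs of values in a cell. So the values at the active
sites of one layer are free, and they determine those of all other layers.
For $l=0$ the active sites are those with $m_2$ odd.
\end{proof}

Condition $(*)$ has the obvious solutions $v=\lambda(a_i)$, with one form
$\lambda$ for all cells. Adding such a solution removes all zeros at once.

\begin{Cor} \label{cor:lin}
Let $\KK_0\subset\KK$ be a subfield, let $a_i\in\KK_0^2$, and let $\lambda$
be a linear form on $\KK^2$ with $\lambda(a_i)\notin\KK_0$ for all $i$.
Extend an arbitrary $\KK_0$-valued function $u^{(0)}(m_1,m_2)$, $m_2$ odd,
to a solution $u$ of $(*)$. Then
\begin{equation} \label{eq:fam}
\tau=\begin{cases} g & \text{at frozen sites},\\
g\cdot(\lambda(a_i)+u) & \text{at active sites of type } i
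\end{cases}
\end{equation}
is the $\tau$-function of a regular Laplace sequence. If $\KK_0$ is finite,
then $\KK$ is flexible.
\end{Cor}

\begin{proof}
All values of $u$ lie in $\KK_0$, so $\tau$ has no zeros, and
Proposition~\ref{prop:corr} applies. Since $g$ takes values in $\KK_0^*$,
the last claim follows from Lemma~\ref{lem:flex}.
\end{proof}

Suitable $a_i$ and $\lambda$ exist in two situations.

If $|\KK_0|\ge4$ and $t\in\KK\setminus\KK_0$, take $a_i=(1,\alpha_i)$ with
distinct $\alpha_i\in\KK_0$, and $\lambda(y_1,y_2)=ty_1$. For example, every
real function $u^{(0)}$ gives a regular complex Laplace sequence.

If $\KK_0=\FF_3$ and $1,t,t'$ are independent over $\FF_3$, let the $a_i$
represent the four points of $\PP^1(\FF_3)$, and take
$\lambda=ty_1+t'y_2$.

This proves Theorem~\ref{th:main}(ii) in odd characteristic, and also for
all fields that properly contain $\FF_4$ or $\FF_8$.

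\section{Fields of characteristic two}
\label{sec:two}

The field $\FF_2$ is too small to serve as $\KK_0$. We shall adjoin $\FF_4$
and then return to $\KK$ by multiplying a solution with its conjugate. The
product is modelled on the expansion of a determinant in complementary
minors. For $I\subset\{1,2,3,4\}$ write $e_I=\sum_{i\in I}e_i$ and
$z_I=\prod_{i\in I}z_i$.

\begin{Lem} \label{lem:prod}
In characteristic two, let $\tau$ and $\tilde\tau$ solve \eqref{eq:P} on
$\Lambda_1$. Then
\[
\Theta(n)=\sum_{\nu\in\Lambda_1,\ |2\nu_i-n_i|\le1\ \forall i}
\tau(\nu)\,\tilde\tau(n-\nu)
\]
solves \eqref{eq:P} on $\Lambda_2$.
\end{Lem}

\begin{proof}
Let $\mu\in\Lambda_0$ and write $\mu=2\beta+e_O$, so that $|O|$ is even.
Put $p_I=\tau(\beta+e_I)$ and $q_I=\tilde\tau(\beta+e_I)$ for
$|I|=1+|O|/2$. Then $\Theta_{ij}$ is the sum of $p_Iq_J$ over all $I,J$
with $e_I+e_J=e_O+e_i+e_j$.

If $O$ is empty, then $\Theta_{ij}=p_iq_j+p_jq_i$. These are the minors of a
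$2\times4$ matrix, and \eqref{eq:P} is their Pl\"ucker relation. The case
$|O|=4$ is the same after passing to complements.

If $|O|=2$, we may take $O=\{3,4\}$ by symmetry. Then
$\Theta_{34}=p_{34}q_{34}$ and $\Theta_{12}=\sum_{|I|=2}p_Iq_{I^c}$, while
$\Theta_{ij}=p_{ij}q_{34}+p_{34}q_{ij}$ for the other four pairs. Using
\eqref{eq:P} for $p$ and $q$, we get
\begin{align*}
\Theta_{13}\Theta_{24}+\Theta_{14}\Theta_{23}
&=q_{34}^2\,p_{12}p_{34}+p_{34}^2\,q_{12}q_{34}\\
&\quad+p_{34}q_{34}(p_{13}q_{24}+p_{24}q_{13}+p_{14}q_{23}+p_{23}q_{14})
=\Theta_{12}\Theta_{34}. \qedhere
\end{align*}
\end{proof}

\begin{Prop} \label{prop:two}
A field $\KK$ of characteristic two that does not contain $\FF_4$ and has
at least $2^{11}$ elements is flexible.
\end{Prop}

\begin{proof}
Let $\LL$ be the quadratic extension of $\KK$ generated by $\FF_4$, with
conjugation $z\mapsto\bar z$. Fix $t\in\KK\setminus\FF_2$. Consider the
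family \eqref{eq:fam} over $\LL$ with $\KK_0=\FF_4$ and $\lambda(a_i)=t$.
Its values lie in $\FF_4^*$ at frozen sites and in $\FF_4^*(t+\FF_4)$ at
active sites.

Let $z_1,\dots,z_4\in\LL^*$. Apply Lemma~\ref{lem:prod} to
$\tau(\nu)\prod z_i^{\nu_i}$ and its conjugate, and divide by the gauge
factor $\prod(z_i\bar z_i)^{\lfloor n_i/2\rfloor}$. For
$n=2\beta+e_O\in\Lambda_2$ the resulting solution is
\[
\Theta(n)=\sum_{I\subset O,\ |I|=|O|/2}z_I\,\bar z_{O\setminus I}\,X_I,
\qquad X_I=\tau(\beta+e_I)\,\bar\tau(\beta+e_{O\setminus I}).
\]
Conjugation permutes the terms, so $\Theta$ takes values in a finite subset
of $\KK$ independent of $u$.

We now choose the $z_i$ so that $\Theta$ has no zeros, whatever $u$ is. The
numbers $w_i=z_i/\bar z_i$ range over a group $U\simeq\LL^*/\KK^*$ with at
least $2049$ elements, and $\bar w_i=w_i^{-1}$. We need
$\sum_Iw_IX_I\ne0$. For empty $O$ this is automatic.

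For $O=\{i,j\}$ the condition reads $w_iX+w_j\bar X\ne0$. Here $X$ is an
element of $\FF_4^*$ times a product of two elements of
$\{1\}\cup(t+\FF_4)$. So $X$ has at most $3\cdot15=45$ possible values.

For $|O|=4$, exactly one of two opposite sites of an octahedron is active,
so each $X_I$ has at most $12$ possible values. The condition reads
\[
w_4A+w_1w_2w_3\bar A\ne0,\qquad A=\sum_{i=1}^3w_iX_{\{i,4\}} .
\]

Choose $w_1,\dots,w_4$ in turn. The conditions with $|O|=2$ exclude at most
$135$ values at each step. Requiring all possible $A$ to be non-zero
excludes at most $12^3$ further values of $w_3$. The displayed condition
then excludes at most $12^3$ further values of $w_4$. Since
$135+12^3<2049$, the choice is possible.

Finally, at an active site $\nu$ we have
$\Theta(2\nu)=(t+u(\nu))(t+\bar u(\nu))$. This equals $t^2$ only if
$u(\nu)=0$. Hence $\Theta$ determines the zero set of the arbitrary
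function $u^{(0)}$, and Lemma~\ref{lem:flex} applies.
\end{proof}

The fields of characteristic two with fewer than $2^{11}$ elements that do
not contain $\FF_4$ are $\FF_2$, $\FF_8$, $\FF_{32}$, $\FF_{128}$ and
$\FF_{512}$. The last one properly contains $\FF_8$. This completes the
proof of Theorem~\ref{th:main}(ii).

\section{The linear problem on a triangle}
\label{sec:tri}

In this section $s\ge2$ is an integer, and $\FF$ is a field whose
characteristic is zero or larger than $s$. For finite $A\subset\FF^r$, let
$E(A)$ be the number of solutions of $a_1+a_2=a_3+a_4$ in $A$. The following
lemma is a variant of the bounds of~\cite{KT,DGIM} for discrete cubes, and
its inductive step is taken from there.

\begin{Lem} \label{lem:energy}
There is $\eta=\eta(s)\in(0,\frac12]$ with the following property. Suppose
that each coordinate of a vector of $A\subset\FF^r$ has at most $s$ possible
values once the preceding coordinates are given. Then
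$E(A)\le|A|^{3-\eta}$.
\end{Lem}

\begin{proof}
Let $w$ be a probability distribution on at most $s$ points of $\FF$. Put
\[
\Phi_t(w)=\sum_{y_1+y_2=y_3+y_4}\big(w(y_1)w(y_2)w(y_3)w(y_4)\big)^{t/4},
\qquad \tfrac52\le t\le3 .
\]
We claim that $\Phi_{3-\eta}(w)\le1$ for some $\eta$ depending only on $s$.

Let $w$ attain its maximum $1-\vartheta$ at $y_0$. Every quadruple other
than $(y_0,y_0,y_0,y_0)$ has at least two entries different from $y_0$. So
$\Phi_t(w)\le1-\vartheta+s^3\vartheta^{5/4}$, which is at most $1$ if
$\vartheta\le s^{-12}$.

Now let $\vartheta\ge s^{-12}$. The inequality of arithmetic and geometric
means gives $(w_1w_2w_3w_4)^{3/4}\le\frac14\sum_i\prod_{j\ne i}w_j$. Hence
$\Phi_3(w)$ is at most the probability that $y_1+y_2-y_3$ lies in the
support of $w$, for independent $y_i$ with law $w$. If this probability were
$1$, the support would be a coset of an additive subgroup of order between
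$2$ and $s$. There is no such subgroup, so $\Phi_3(w)<1$. Only finitely many
patterns of additive quadruples can occur on $s$ points. For each pattern,
$\Phi_t(w)$ is continuous in $(t,w)$, and $w$ ranges over a compact set. The
claim follows.

Put $t=3-\eta$ and argue by induction on $r$, the case $r=0$ being trivial.
Split $A$ into fibres $A_y$ according to the first coordinate, and let
$w(y)=|A_y|/|A|$. Two applications of the Cauchy--Schwarz inequality give
\[
E(A)\le\sum_{y_1+y_2=y_3+y_4}\ \prod_{i=1}^4E(A_{y_i})^{1/4}
\le|A|^t\,\Phi_t(w)\le|A|^t. \qedhere
\]
\end{proof}

Again by the Cauchy--Schwarz inequality, for such $A$ and any finite sets
$B,B'\subset\FF^r$,
\begin{equation} \label{eq:triples}
\#\{(a,b)\in A\times B:a+b\in B'\}
\le E(A)^{\frac14}E(B)^{\frac14}|B'|^{\frac12}
\le|A|^{\frac{3-\eta}4}|B|^{\frac34}|B'|^{\frac12}.
\end{equation}

Consider the triangular lattice $\{p\in\ZZ^3:|p|=k\}$. Its \emph{small
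triangles} are the sets $\{q-e_1,q-e_2,q-e_3\}$ with $|q|=k+1$.

\begin{Def}
Let $P\ge2$. A family $\cA$ of $\FF$-valued functions on a region of this
lattice is \emph{admissible} if:

(A1) on each small triangle contained in the region, all $\psi\in\cA$
satisfy one and the same relation
$\sum_i\alpha_i(q)\psi(q-e_i)=\beta(q)$, with all $\alpha_i(q)\ne0$;

(A2) the value at one vertex of such a triangle leaves at most $s$ possible
values at any other vertex;

(A3) at each point the functions take at most $P$ values.
\end{Def}

Restriction to a smaller region preserves admissibility. Let
$\Delta_k=\{p\in\NN^3:|p|=k\}$, where $\NN$ includes $0$.

\begin{Prop} \label{prop:tri}
There are $C>0$ and $\varepsilon\in(0,1)$, depending only on $s$, such that
every admissible family on $\Delta_k$ satisfies
$\log|\cA|\le C(k+1)^{1-\varepsilon/2}\log P$.
\end{Prop}

\begin{proof}
We first treat the triangles $\nabla_L=\{q-y:y\in\NN^3,\ |y|=L-1\}$, which
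are oriented like the small ones and have $L$ points on a side. A solution
of (A1) on $\nabla_L$ is freely determined, row by row, by its values on any
one side. Let $W(L)$ be the largest size of an admissible family on such a
triangle.

The triangle $\nabla_{2L}$ contains three corner triangles $y_i\ge L$ of
type $\nabla_L$. Let $\xi_i\in\FF^L$ be the list of values along a side of
the $i$-th corner. Each side of $\nabla_{2L}$ is the disjoint union of sides
of two corners. Therefore any two of $\xi_1,\xi_2,\xi_3$ are affine
coordinates on the space of solutions of (A1). It follows that
$\xi_3=M_1\xi_1+M_2\xi_2+\xi_0$ with fixed $\xi_0$ and invertible
$M_1,M_2$. Equivalently,
\[
\xi_1+M_1^{-1}(M_2\xi_2+\xi_0)=M_1^{-1}\xi_3 .
\]
In an admissible family, each of these three terms takes at most $W(L)$
values. Fix the first entry of $\xi_1$, which can be done in at most $P$
ways. Consecutive points of a side lie in a small triangle, so by (A2)
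Lemma~\ref{lem:energy} applies to the set of possible $\xi_1$. Inequality
\eqref{eq:triples} gives
\[
W(2L)\le P\,W(L)^{2-\eta/4},\qquad W(1)\le P .
\]
Define $\varepsilon$ by $2^{1-\varepsilon}=2-\eta/4$. Summing a geometric
series, we get
\begin{equation} \label{eq:W}
\log W(L)\le3L^{1-\varepsilon}\log P\qquad\text{for } L=2^j .
\end{equation}

The triangle $\Delta_k$ has the opposite orientation. By (A3) we may assume
$k\ge16$. Let $L$ be a power of two with $\sqrt k/2<L\le\sqrt k$, and put
$\Delta'=\{p\in\Delta_k:\text{all }p_i\ge L\}$.

A solution on $\Delta'$ is determined by its values on the sides $p_1=L$ and
$p_2=L$. Indeed, the relation with $q=p+e_3$ expresses any other value
through two values with smaller $p_1+p_2$. Each of these sides is covered by
at most $\lceil k/L\rceil$ runs of $L$ consecutive points. Each run is a
side of a triangle $\nabla_L$ that points outwards and lies in $\Delta_k$.

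Next, pass from $\Delta'$ to $\Delta_k$ by adding $3L$ rows, one at a time.
Each point of a new row, other than its two ends, forms a small triangle
with two known points. So only $6L$ further values are needed, and
\[
|\cA|\le P^{6L}\,W(L)^{2\lceil k/L\rceil}.
\]
The estimate now follows from \eqref{eq:W}.
\end{proof}

\section{Rigidity of the Laplace sequence}
\label{sec:rig}

Once $\tau$ is known on a plane $n_4=\mathrm{const}$, equation \eqref{eq:P}
is a linear problem of the above kind on the adjacent plane. We apply this
remark to the tetrahedron $\Sigma_r=\{n\in\NN^4:|n|=r\}$, with the equation
imposed on all octahedra contained in it.

\begin{Th} \label{th:tetra}
Let $s\ge2$ and $|S|\le s$. Suppose that $\operatorname{char}\KK=0$, or
$\operatorname{char}\KK>s$, or $\KK=\FF_4$. Then the nowhere vanishing
solutions of \eqref{eq:P} on $\Sigma_r$, $r\ge1$, with all invariants in
$S$, form at most $\exp(Cr^{2-\delta})$ gauge classes. The constants $C>0$
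and $\delta\in(0,1)$ depend only on $s$.
\end{Th}

\begin{proof}
Identify the slice $n_4=r-k$ with $\Delta_k$, for $k=0,\dots,r$. The
octahedra lying between the slices $k-1$ and $k$ correspond bijectively to
the small triangles contained in $\Delta_k$, by $\mu=(q-e_1-e_2-e_3,\,r-k)$.
Each term of \eqref{eq:P} is a product of one value from each of the two
slices.

Suppose first that $\KK\ne\FF_4$. The gauge factor $f_4(r-k)$ rescales the
slice $k$ only. For $i\le3$, the factor $f_i(k)$ rescales one corner of that
slice and does not affect the earlier slices. So we may normalize $\tau$ to
be $1$ on the slices $0$ and $1$, and, for $k\ge2$, at the three corners and
at one fixed further point of the slice $k$.

Fix the slices before the $k$-th. We claim that the possible restrictions of
normalized solutions to $\Delta_k$ form an admissible family. Condition (A1)
is equation \eqref{eq:P}. The three products in \eqref{eq:P} are in the
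ratio $(1-\kappa):1:\kappa$, which gives (A2). The points of $\Delta_k$
other than the corners are connected through small triangles. Follow a fixed
simple path from the normalized point to a point $p$. It shows that
$\tau(p)$ is a fixed constant times a product of at most $|\Delta_k|$
factors of the form $\kappa^{\pm1}$, $(1-\kappa)^{\pm1}$ or
$(\kappa/(1-\kappa))^{\pm1}$, with $\kappa\in S$. Hence (A3) holds with
$P=(r+2)^{12s}$.

By Proposition~\ref{prop:tri}, the logarithm of the number of normalized
solutions is at most
\[
\sum_{k=2}^rC(k+1)^{1-\varepsilon/2}\cdot12s\log(r+2)
=O(r^{2-\varepsilon/3}).
\]

Now let $\KK=\FF_4$. Write $\tau=\omega^\psi$, where $\omega$ generates
$\FF_4^*$ and $\psi$ takes values in $\FF_3$. Three non-zero elements of
$\FF_4$ have sum zero exactly when they are distinct. So the three sums
$\psi_{12}+\psi_{34}$, $\psi_{13}+\psi_{24}$, $\psi_{14}+\psi_{23}$ are
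distinct, and in particular they add up to zero. Given the previous slice,
the functions $\psi$ on $\Delta_k$ therefore form an admissible family over
$\FF_3$, with $s=2$ and $P=3$. We conclude as before.
\end{proof}

The octahedra that define $\kappa$ on the cube $0\le l,m_1,m_2<N$ lie in a
translate of $\Sigma_{3N-1}$. Thus Theorem~\ref{th:tetra} and
Proposition~\ref{prop:corr} prove Theorem~\ref{th:main}(i) for $|S|\ge2$;
the case $|S|\le1$ is trivial. Note that $|S|\le p-2$ always holds over
$\FF_p$.

The theorem does not require the solution to extend beyond the tetrahedron.
This gives an application to matrices whose contiguous minors are all
non-zero. They have been counted for small sizes, and asymptotically for
growing fields, in~\cite{App,Sanna}. Here the field is fixed.

\begin{Cor}
For each prime $p$ there are $C',\delta'>0$ such that at most
$\exp(C'N^{2-\delta'})$ matrices of size $N\times N$ over $\FF_p$ have all
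contiguous minors non-zero.
\end{Cor}

\begin{proof}
For $p=2$ there are no such matrices with $N\ge2$, so let $p\ge3$. Let
$\tau^{(l)}(m_1,m_2)$ be the contiguous $l\times l$ minor whose upper left
entry is in row $m_1$ and column $-m_2$. By the Desnanot--Jacobi identity it
satisfies \eqref{eq:H}.

Put $L=\lfloor\sqrt N\rfloor$. Apart from a boundary strip of width $O(L)$,
the layers $l=6L$ and $l=6L+1$ are covered by $O(N^2/L^2)$ tetrahedra of
size at most $3L$ on which $\tau$ is defined. Each tetrahedron carries at
most $p^{O(L)}\exp O(L^{2-\delta})$ solutions, the first factor accounting
for the gauge. By \eqref{eq:H}, these two layers determine the entries
$\tau^{(1)}$ outside a strip of width $O(L)$. So the logarithm of the number
of matrices is $O(N^2L^{-\delta}+NL)=O(N^{2-\delta/2})$.
\end{proof}

\section{Conclusion}

The correspondence between Laplace sequences and the Hirota equation
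requires a $\tau$-function without zeros. We have shown that: (i)~the
equation is linear on the family of Theorem~\ref{th:lin}, which contains an
arbitrary function of two variables, and the members \eqref{eq:fam} of this
family never degenerate; (ii)~this yields regular Laplace sequences with
finitely many invariants and positive entropy over all non-prime fields of
positive characteristic, apart from at most five; (iii)~no such family
exists in characteristic zero, over a prime field, or over $\FF_4$. We have
not decided the fields $\FF_8$, $\FF_9$, $\FF_{32}$ and $\FF_{128}$. In the
rigid case, for $|S|\ge2$, the growth of $\log Z_N(S)$ lies between $N$ and
$N^{2-\delta}$, and its exact order remains open.

\end{document}
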